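\documentclass[fleqn,10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathrm{P}}
\title{Record bursts of a fiber bundle locate the onset of acceleration and forecast the point of failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heterogeneous materials announce their collapse by a growing crackling activity, and simulations suggest that the longest-lived record of the burst sequence marks the start of the critical regime. We determine this signal exactly for large quasi-brittle bundles of $N$ fibers with equal load sharing. The longest-lived record appears where the cutoff of burst sizes grows at the lowest relative rate. Its lifetime is of order $N\ln\ln N/\ln N$ with Gumbel fluctuations, its rank is proportional to $\ln N$, and its position has an exponential or a Gaussian law, all with explicit constants. For truncated power law disorder the signal is present throughout the quasi-brittle phase, but it moves to the beginning of loading as $N$ grows. We then show that later records do predict failure. At the first burst larger than $s$, the load still to be added is asymptotically equal to the load added since the first burst larger than $s/2$. This rule needs no calibration and holds for $\ln N\ll s\ll N^{2/3}$. For $s\gg(\ln N)^3$ its error has a universal logistic law.
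\end{abstract}

\section*{Introduction}

Disordered solids under a slowly increasing load break in a sequence of bursts, and a central aim of the statistical physics of fracture is to read from this sequence how far the final collapse is \cite{book,vasseur}. The usual methods extrapolate a time-to-failure power law \cite{fukuzono,voight}, or monitor the change of the burst size distribution near the critical point \cite{crossover}. Record bursts, which are larger than all earlier ones, are an attractive alternative because they stand out from the noise \cite{danku}.

In simulations of porous materials the lifetime of records was found first to grow and then to decline \cite{pal}. K\'ad\'ar, P\'al and Kun \cite{kpk} studied this maximum in the fiber bundle model. They proposed that the longest-lived record, of rank $k^*$, signals the start of the critical regime, and they located a window of disorder in which the signal is significant. The maximum has since been observed with localized load sharing \cite{kadar22,roy} and in spring networks \cite{senapati}. Refs.~\cite{roy,senapati} turn it into a forecast by fitting a linear relation between the load or strain at $k^*$ and at failure. These results are numerical, and to our knowledge no formula is known for the position, rank or lifetime of the record. Exact theories exist for records of independent variables with a trend \cite{ballerini,krug,ledoussal}, and for the longest record age of stationary sequences and random walks \cite{gms}. They do not cover bursts, which are dependent and are driven to a critical point.

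Here we solve the problem for equal load sharing in the limit of large bundles. We obtain the limit laws of the longest-lived record in terms of a single function of the strength distribution. They confirm that the signal exists in individual samples, and show that it comes well before the critical regime. We then derive a time-to-failure law for the records of the critical regime, and from it a forecast of the failure point which uses two records and no fitted constant. All results are proved in Methods; no simulations are used.

\section*{Results}

\subsection*{Growth of bursts in the quasi-brittle phase}

The bundle consists of $N$ linearly elastic fibers of unit stiffness which share the load equally. Their breaking thresholds are independent, with density $p$ on $[\varepsilon_{min},\varepsilon_{max}]$, where $0<\varepsilon_{min}<\varepsilon_{max}<\infty$. We write $S(\varepsilon)$ for the probability that a threshold exceeds $\varepsilon$. The external load $F$ is raised until one fiber breaks, and is held fixed during the ensuing burst. The $n$th burst breaks $\Delta_n$ fibers, and the collapse is burst number $n_c$, at load $F_c$.

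At strain $\varepsilon$ one breaking triggers on average
\begin{equation}
a(\varepsilon)=\varepsilon p(\varepsilon)/S(\varepsilon)
\end{equation}
further breakings \cite{hh}. We assume that $a$ is three times continuously differentiable with $a'>0$ on $[\varepsilon_{min},\varepsilon_{max})$, that $0<a_0=a(\varepsilon_{min})<1$, and that $a(\varepsilon_c)=1$ at some $\varepsilon_c<\varepsilon_{max}$. The distribution is fixed as $N\to\infty$, and we abbreviate
\[
L=\ln N,\qquad \ell=\ln\ln N .
\]

About $Nt$ bursts occur up to the strain $\varepsilon\le\varepsilon_c$, and their size distribution is cut off at $1/I$, where
\begin{equation}
t=\int_{\varepsilon_{min}}^{\varepsilon}p(x)[1-a(x)]\,dx,\qquad I=a-1-\ln a .
\end{equation}
We use $t\in[0,t_c]$ as the clock of the process. Records turn out to be governed by
\begin{equation}
\tau(t)=-\frac{dt}{d\ln I}=\kappa I,\qquad \kappa=-\frac{dt}{dI}=\frac{a\,p}{a'} ,
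\label{eq:tau}
\end{equation}
the time scale on which the cutoff grows by a factor $e$. Since $\kappa$ lies between positive constants, both $I$ and $\tau$ vanish linearly at $t_c$. The subscripts $0$ and $c$ denote values at $t=0$ and $t=t_c$.

\subsection*{Lifetime and number of records}

The $k$th record has event index $n_k$ and lifetime $m_k=n_{k+1}-n_k$, and the collapse is counted as the last record. Bursts larger than $s$ first appear around a time $t_s$ which satisfies $sI(t_s)=L+O(\ell)$ (it is defined precisely in Methods). If $t_s\to t\in(0,t_c)$, then for $y\ge0$
\begin{equation}
\Prob\Big(\text{a record of size $s$ occurs and lives longer than } y\,\frac{N\tau}{L}\Big)\to\frac{e^{I}-1}{e^{I}-1+e^{y}},
\label{eq:life}
\end{equation}
with $I$ and $\tau$ taken at $t$. The number $N_n$ of records among the first $n=Nt$ bursts satisfies, in probability,
\begin{equation}
\frac{N_n}{L}\to K(t)=\frac{1-e^{-I_0}}{I_0}+\int_{I(t)}^{I_0}\frac{1-e^{-x}}{x^2}\,dx .
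\label{eq:count}
\end{equation}
The first term comes from the nearly stationary beginning of the process, which takes only $o(N)$ bursts. The second is due to the growth of the cutoff, and gives the rate of record breaking $dK/dt=(1-e^{-I})/(I\tau)$.

\subsection*{The longest-lived record}

Let $m^*$, $n^*$ and $k^*$ be the lifetime, event index and rank of the longest-lived record of a single sample. Suppose that $\tau$ attains its maximum $\tau^*$ at a unique point $t^*$, in one of the two generic ways:
\[
\text{(i)}\quad t^*=0,\ \ \tau'(0)<0;\qquad\qquad \text{(ii)}\quad 0<t^*<t_c,\ \ \tau''(t^*)<0 .
\]
Put $\rho=(e^{I(t^*)}-1)/I(t^*)$. Our first main result is that
\begin{equation}
\frac{L\,m^*}{N\tau^*}-b_N\Rightarrow G,\qquad \frac{k^*}{L}\to K(t^*),
\label{eq:main}
\end{equation}
where $\Rightarrow$ is convergence in distribution, the second limit holds in probability, and $\Prob(G\le x)=\exp(-e^{-x})$. The constant $b_N$ and the law of the position are
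\begin{align}
&\text{(i)}\quad b_N=\ln\frac{\rho L}{|\tau'(0)|\,\ell}, &&\frac{|\tau'(0)|\,\ell}{\tau^*}\,\frac{n^*}{N}\Rightarrow E,\label{eq:i}\\
&\text{(ii)}\quad b_N=\ln\left(\rho L\sqrt{\frac{2\pi}{\tau^*|\tau''(t^*)|\,\ell}}\right), &&\sqrt{\frac{|\tau''(t^*)|\,\ell}{\tau^*}}\left(\frac{n^*}{N}-t^*\right)\Rightarrow \mathcal N .\label{eq:ii}
\end{align}
Here $E$ is a unit exponential and $\mathcal N$ a standard Gaussian variable, and the convergence is joint with $G$ independent of them. In both cases $m^*\simeq\tau^*N\ln\ln N/\ln N$.

Ref.~\cite{kpk} judges the significance of the signal by the number $\delta k$ of records after $k^*$, and by comparing $m^*$ with the lifetime $m_{last}$ of the last record before collapse. We find, in probability,
\begin{equation}
\delta k/L\to\infty,\qquad m_{last}/m^*\to0 .
\label{eq:signif}
\end{equation}
The signal is therefore significant in almost every large sample. On the other hand $\tau(t_c)=0$, so that $t^*<t_c$ and a finite fraction of all bursts is still to come.

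\subsection*{Dependence of the onset on the strength distribution}

The model of Ref.~\cite{kpk} has $p\propto\varepsilon^{-1-\mu}$ and $\varepsilon_{min}=1$. For $0<\mu<1$ its quasi-brittle phase is $\varepsilon_{max}=(1+\lambda)(1-\mu)^{-1/\mu}$ with $0<\lambda<\infty$. Here $a=\mu/[1-(\varepsilon/\varepsilon_{max})^\mu]$, which gives $\varepsilon a'=a(a-\mu)$ and $\varepsilon p=a(a_0-\mu)/(a-\mu)$. Equation~(\ref{eq:tau}) then yields
\begin{equation}
a_0=\frac{\mu}{1-(1-\mu)(1+\lambda)^{-\mu}},\qquad
\tau=\frac{(a_0-\mu)\,aI}{(a-\mu)^2},\qquad
\frac{d\tau}{dt}=-1-\frac{(a+\mu)I}{(1-a)(a-\mu)} .
\end{equation}
The derivative is negative, so the whole phase belongs to case (i), with $\tau^*=a_0I_0/(a_0-\mu)$. This has three consequences.

First, Eq.~(\ref{eq:signif}) holds for every $\mu$ and $\lambda$ in the phase. The finite lower and upper bounds on $\lambda$ found at $N=5\times10^6$ \cite{kpk} are thus finite size effects. Second, $k^*\simeq L(1-e^{-I_0})/I_0$ depends only weakly on disorder. For $\mu=0.7$ the coefficient of $L$ lies between $0.97$ and $1$ for all $\lambda$. Third, $n^*/N$ tends to zero as $1/\ln\ln N$, and $dK/dt$ increases on all of $(0,t_c)$. The longest-lived record does mark the onset of accelerated record breaking, but it does so at the initial branching ratio $a_0$.

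Case (ii) is realized by uniformly distributed thresholds. There $a=\varepsilon/(\varepsilon_{max}-\varepsilon)$ and $\tau\propto aI/(1+a)^2$, so that
\begin{equation}
\frac{d\ln\tau}{da}=-\frac{(1-a)(2+\ln a)}{a(1+a)I}.
\end{equation}
Whenever $\varepsilon_{min}/\varepsilon_{max}<1/(1+e^2)$, the longest-lived record appears at $a=e^{-2}$, where the load is $F_c/\cosh^2 1\approx0.42\,F_c$. For $1/(1+e^2)<\varepsilon_{min}/\varepsilon_{max}<1/2$ we are back in case (i).

\section*{Forecasting failure from two record bursts}

The longest-lived record can be identified with certainty only afterwards, and its distance from failure depends on the material. Both difficulties disappear for records of the critical regime. Choose an even size $s=s(N)$ with $L\ll s\ll N^{2/3}$. Let $T_s$ be the index of the first burst larger than $s$, which is necessarily a record, and let $F_s$ be the load at which it occurs. Define $u$ by
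\begin{equation}
u\,e^{u}=\frac{\kappa_cN}{\sqrt{2\pi}\,s^{3/2}},
\label{eq:u}
\end{equation}
so that $u\simeq\ln(N/s^{3/2})\to\infty$. The number of remaining bursts and the remaining load obey the time-to-failure law
\begin{equation}
n_c-T_s\simeq\frac{F_c-F_s}{\varepsilon_c}\simeq\frac{\kappa_cN}{s}\,u ,
\label{eq:ttf}
\end{equation}
in the sense that the ratios tend to one in probability. If moreover $s\gg L^3$, then
\begin{equation}
\frac{s\,(n_c-T_s)}{\kappa_cN}-u\Rightarrow G,\qquad \frac{s\,(F_c-F_s)}{\varepsilon_c\kappa_cN}-u\Rightarrow G .
\label{eq:ttfG}
\end{equation}

Doubling the record size thus halves the distance to failure, and the material constants can be eliminated. At event $T_s$ we issue the forecasts
\begin{equation}
\hat n_c=2T_s-T_{s/2},\qquad \hat F_c=2F_s-F_{s/2}.
\label{eq:rule}
\end{equation}
Our second main result is that their errors are negligible compared with the remaining lifetime,
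\begin{equation}
\frac{\hat n_c-n_c}{n_c-T_s}\to0,\qquad \frac{\hat F_c-F_c}{F_c-F_s}\to0
\label{eq:consistent}
\end{equation}
in probability, for all $L\ll s\ll N^{2/3}$. This covers lead times $N^{1/3}\ll n_c-T_s\ll N$. For $s\gg L^3$ the error has a law which does not depend on the strength distribution,
\begin{equation}
u\,\frac{\hat F_c-F_c}{F_c-F_s}\Rightarrow 3\ln2+2X,\qquad \Prob(X\le x)=\frac1{1+e^{-x}},
\label{eq:logistic}
\end{equation}
and the same holds for $\hat n_c$.

In Eq.~(\ref{eq:logistic}) one may replace $u$ by the observable $\ln(T_s/s^{3/2})$, because $T_s/N\to t_c$, and $F_c-F_s$ by $F_s-F_{s/2}$. The forecast thus comes with asymptotically exact error bars which require neither $N$ nor $p$. The absolute error of $\hat F_c$ is of order $N/s$. For $s\gg\sqrt N$ this is below the sample-to-sample scatter of the strength, which is of order $\sqrt N$ \cite{daniels}.

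\section*{Discussion}

The record sequence of a quasi-brittle bundle carries two separate pieces of information. The longest-lived record measures where the time scale $\tau$ is largest. It is a robust early signal, as proposed in Ref.~\cite{kpk}, but it does not mark the vicinity of the critical point. This agrees with the observation in spring networks that $k^*$ tends to precede the crossover of the burst size exponent in larger systems \cite{senapati}. The distance to failure is contained instead in the growth of record sizes.

The rule (\ref{eq:rule}) is a two-point form of the inverse rate method \cite{fukuzono,voight}, with the record size in the place of the rate. Its exponent reflects the known divergence of the burst size cutoff \cite{hh,crossover}. What is added here is the logarithmic factor $u$, the proof that the rule works in single samples, and the law of its error. It differs from the half-way rule of Ref.~\cite{halfway}, which concerns the breaking rate of overloaded bundles. The upper limit $N^{2/3}$ on $s$ is the width of the critical window of the bundle \cite{skyrme}, and we make no claim beyond it.

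Our results are limits at fixed disorder, and the approach to them is slow. At $N=5\times10^6$ one has $\ell\approx2.7$, so Eqs.~(\ref{eq:main})--(\ref{eq:ii}) should not be expected to be accurate at that size. The limits are not uniform as $\lambda\to0$ or $\lambda\to\infty$, which is why they do not contradict the window seen in simulations. Local load sharing, distributions without a positive lower cutoff, and the ductile case $\varepsilon_{max}=\infty$ are not treated.

\section*{Methods}

We set $\varepsilon_{min}=1$ and $v=\ln\varepsilon$, and regard $a$, $S$, $t$ and $I$ as functions of $v$ when convenient. The letters $c$ and $C$ denote positive constants, $x\asymp y$ means $c\le x/y\le C$, and w.h.p.\ means with probability tending to one.

The number $M(v)$ of thresholds above $e^v$ is a pure death process of rate $M(v)a(v)$. Put
\[
f_N(v)=e^vM(v)/N,\qquad f(v)=e^vS(v),\qquad H(v)=\sup_{w\le v}f_N(w).
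\]
The external load is $F(v)=NH(v)$. A burst starts when a fiber breaks while $f_N=H$, and it lasts until $f_N$ returns to $H$. The $n$th burst starts at $w_n$, and $n(v)$ bursts have started up to $v$.

\subsection*{Size of a single burst}

Let $\pi_j(a)=(aj)^{j-1}e^{-aj}/j!$ and $Q_s(a)=\sum_{j>s}\pi_j(a)$ for $a<1$. If $\Gamma_1<\Gamma_2<\dots$ is a unit Poisson process, Borel's formula \cite{borel} states that $\Prob(\Gamma_j\le aj\text{ for all }j\le s)=Q_s(a)$. In particular $Q_s$ increases with $a$. From $\pi_{j+1}/\pi_j=ae^{-a}(1+1/j)^{j-1}$ and Stirling's formula we have, for $a_0/2\le a<1$,
\begin{equation}
ae^{-a}\le\frac{\pi_{j+1}}{\pi_j}\le e^{-I},\qquad
\pi_s=\frac{e^{-sI}\,[1+O(1/s)]}{a\sqrt{2\pi}\,s^{3/2}},\qquad
Q_s=\frac{\pi_s}{e^I-1}\Big[1+O\Big(\frac1{sI}\Big)\Big].
\label{eq:borel}
\end{equation}
The first bound shows that the mean size, given that it exceeds $s$, is at most $s+C/I$. Since $\partial_a\ln\pi_j=[j(1-a)-1]/a$, it follows that
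\begin{equation}
|\partial_a\ln Q_s|\le C(s+1/I).
\label{eq:deriv}
\end{equation}

Suppose that a burst starts at $w\le v_c$ with $M\ge cN$ intact fibers, and let $s=o(N)$. The burst is larger than $s$ exactly if, for each $j\le s$, the $j$th further breaking occurs before
\[
w+\ln\frac{M}{M-j}=w+\frac jM\,[1+O(s/N)].
\]
In this range, and up to the $s$th further breaking, the death rate is $Ma(w)[1+O(s/N)]$. A time change to a unit Poisson process therefore gives
\begin{equation}
Q_s\big(a(w)-Cs/N\big)\le\Prob(\Delta>s\mid\text{past})\le Q_s\big(a(w)+Cs/N\big),
\label{eq:sandwich}
\end{equation}
as long as the last argument is below one. This is the burst law of Hemmer and Hansen \cite{hh} with an error bound. The condition $M\ge cN$ holds w.h.p.\ for all $w\le v_c$.

\subsection*{Number of bursts up to failure}

Fix $v_1\in(v_c,\ln\varepsilon_{max})$. Let $d\le v_1-v_c$ satisfy $Nd^3\to\infty$, and put $\gamma=(Nd^3)^{-1/3}$ and $\omega(v)=d^2+(v-v_c)^2$. We show that w.h.p., uniformly in $0\le v\le v_c$,
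\begin{equation}
\begin{aligned}
n_c-n(v)&=N[t_c-t(v)]+O(\gamma N\omega(v)),\\
F_c-F(v)&=N[f(v_c)-f(v)]+O(\gamma N\omega(v)).
\end{aligned}
\label{eq:number}
\end{equation}

Bursts start at the rate $aM$ while $f_N=H$, and in these periods $dH=f_N\,dv$. Hence, with $g=ae^{-v}$, both
\[
Z(v)=\frac{M(v)}{NS(v)}\qquad\text{and}\qquad Y(v)=\frac{n(v)}N-\int_0^vg\,dH
\]
are martingales. On $[0,v_1]$ their increments over a length $h$ have variance at most $Ch/N$. By Doob's inequality, the probability that either of them oscillates by more than $\gamma4^{j-1}d^2$ in the window $|v-v_c|\le2^jd$ is at most $C8^{-j}\gamma$. Summing over $j\ge0$, we find that w.h.p.
\[
|Z(v)-Z(v_c)|+|Y(v)-Y(v_c)|\le2\gamma\omega(v)\qquad\text{on }[0,v_1].
\]
Also $Z_c=Z(v_c)=1+O(\gamma)$ w.h.p., because $\gamma\ge cN^{-1/3}$.

It follows that $f_N=fZ=Z_cf+O(\gamma\omega)$. The derivative $f'=(1-a)f$ has the sign and the order of magnitude of $v_c-v$. For large $N$ the envelopes $Z_cf\pm C\gamma\omega$ thus increase up to $v_c$ and decrease after it. With $\bar v=\min(v,v_c)$ this gives
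\[
H(v)=Z_cf(\bar v)+O(\gamma\omega(\bar v)),
\]
and also $f_N(v)<f_N(v_c)$ for $v_c+d\le v\le v_1$. The last inequality extends to $v>v_1$ by the Glivenko--Cantelli theorem. No burst therefore starts after $v_2=v_c+d$, and $F_c=NH(v_2)$ gives the second line of Eq.~(\ref{eq:number}). For the first line, write
\[
n_c-n(v)=N\int_v^{v_2}g\,dH+N[Y(v_2)-Y(v)],
\]
integrate by parts, insert the estimate of $H$, and use $dt=g\,df$ on $[0,v_c]$. Taking $d$ constant we obtain in particular
\begin{equation}
n(v)=Nt(v)+O(N^{2/3}),\qquad n_c=Nt_c+O(N^{2/3}).
\label{eq:global}
\end{equation}

\subsection*{Reduction to a Poisson process}

Let $t_1=t_c-1/L$. On $[0,t_1]$ we have $I\ge c/L$ and $1-a\ge cL^{-1/2}$. Let $\mathcal P$ be the Poisson process of points $(t,s)$, $0\le t\le t_1$, with intensity $N\pi_s(a(t))\,dt$. We assign to a point the index $\lceil Nt\rceil$. The bundle can be coupled to $\mathcal P$ so that w.h.p.\ the two have the same current record, in size and index, at every $n\in[N^{0.95},Nt_1]$.

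To see this, call an event of index $n$ large if its size exceeds $\sigma_n=\lfloor0.9L/I(n/N)\rfloor\le CL^2$. By Eq.~(\ref{eq:borel}), $Q_{\sigma_n}(a(n/N))=N^{-0.9}L^{O(1)}$. We couple one burst at a time, and stop if $w_n>v_c$, if $|t(w_n)-n/N|>CN^{-1/3}$, or if fewer than $cN$ fibers are intact. By Eq.~(\ref{eq:global}), w.h.p.\ we do not stop before $Nt_1$.

Before stopping, $a(w_n)$ differs from its value at $t=n/N$ by $O(N^{-1/3}L^{1/2})$. Equations (\ref{eq:deriv}) and (\ref{eq:sandwich}) then give
\[
\Prob(\Delta_n>s\mid\text{past})=Q_s(a(n/N))\,[1+O(N^{-1/4})],\qquad s\le L^4,
\]
while $Q_{L^4}\le e^{-cL^3}$. The conditional law of the large outcomes of burst $n$ thus differs from the law of the large points of $\mathcal P$ with index $n$ by at most $N^{-1.15}L^{O(1)}$ in total variation. The sum over $n$ tends to zero, so w.h.p.\ all large events agree.

Finally, fix $n\ge N^{0.95}$. Each of the $N^{0.95}$ preceding indices carries a point larger than $\sigma_n$ with probability at least $N^{-0.9}L^{-C}$, independently. By a union bound, w.h.p.\ the current record exceeds $\sigma_n$ for all such $n$. Since $\sigma_n$ is nondecreasing, these records are large events, which proves the claim.

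\subsection*{Lifetimes and ranks of records}

Let $U_s$ be the time of the first point of $\mathcal P$ of size $s$, and put $V_s=\min_{j>s}U_j$. The $U_s$ are independent. A record of size $s$ occurs exactly if $U_s<V_s$, and its lifetime is $N(V_s-U_s)$ up to rounding.

Put $\Lambda_s(t)=N\int_0^tQ_s\,dt'$ and define $t_s$ by $\Lambda_s(t_s)=1$. Fix $\eta>0$ and consider the sizes with $L^{-1/2}\le t_s\le t_c-\eta$, for which $s\asymp L$. By Eq.~(\ref{eq:borel}) and $dI/dt=-1/\kappa$, Laplace's method gives $\Lambda_s=[1+o(1)]N\kappa Q_s/s$ near $t_s$. Therefore, uniformly in $s$ and in $|x|\le\ell^2$,
\begin{equation}
sI=L+O(\ell),\qquad \Lambda_s\Big(t_s+\frac{x\tau}L\Big)=e^{x+o(1)},\qquad t_{s+1}-t_s=[1+o(1)]\frac{I\tau}L,
\label{eq:local}
\end{equation}
with $I$ and $\tau$ taken at $t_s$. The last relation uses $\Lambda_{s+1}=e^{-I+o(1)}\Lambda_s$. The cumulative intensity of the single size $s$ is $[1+o(1)](e^I-1)\Lambda_s$. Hence, with independent unit exponentials $E_1$ and $E_2$,
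\begin{equation}
U_s=t_s+\frac\tau L\Big[\ln\frac{E_1}{e^I-1}+o(1)\Big],\qquad V_s=t_s+\frac\tau L\big[\ln E_2+o(1)\big].
\label{eq:UV}
\end{equation}
The $o(1)$ terms are uniform outside an event of probability $e^{-c\ell^2}$, which is smaller than any power of $1/L$. In particular, w.h.p.\ all $U_s$ and $V_s$ lie within $O(\ell^2/L)$ of $t_s$. Since $\Prob(E_2/E_1>x)=1/(1+x)$, we get
\begin{equation}
\Prob\Big(V_s-U_s>\frac{y\tau}L\Big)=[1+o(1)]\,\frac{e^I-1}{e^I-1+e^y}\qquad\text{uniformly in }0\le y\le C\ell,
\label{eq:lifeunif}
\end{equation}
which proves Eq.~(\ref{eq:life}).

To count the records of the bundle, let $\xi_s=1$ if the first burst of size at least $s$ has size exactly $s$, and $\xi_s=0$ otherwise. Condition on the history up to the start of that burst, and on its size being at least $s$. These conditionings increase with $s$, and the one for $s+1$ determines $\xi_s$. The centered $\xi_s$ are thus bounded martingale differences, and their sum over $s\le CL$ is $o(L)$ in probability.

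By Eqs.~(\ref{eq:borel})--(\ref{eq:sandwich}), the conditional mean of $\xi_s$ for large $s\le CL$ is $1-e^{-I}+o(1)$, with $I$ taken at the start of the burst. For $s\simeq xL$, Eqs.~(\ref{eq:global}), (\ref{eq:local}) and (\ref{eq:UV}) show that this $I$ tends to $\min(I_0,1/x)$. They also show that the current record at any time $t\in[2L^{-1/2},t_c-2\eta]$ is $[1+o(1)]L/I(t)$. For such times,
\[
\frac{N_n}L=\int_0^{1/I(t)}\big[1-e^{-\min(I_0,1/x)}\big]dx+o(1)=K(t)+o(1),
\]
which is Eq.~(\ref{eq:count}).

\subsection*{The longest lifetime}

We first bound the density of long-lived records at all times. Let $z\asymp\ell$. By Eq.~(\ref{eq:global}), a record born at $t$ can live longer than $Nz/L$ only if $t+z/L\le t_c+O(N^{-1/3})$. The interval $[t',t'+1/L]$ with $t'=t+(z-3)/L$ then lies in $[0,t_1]$, and it must contain no larger point. By the Mecke formula for Poisson processes, the expected number of such points per unit $t$ is at most
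\[
N\sum_s\pi_s(a(t))\exp\Big[-\frac NL\,Q_s(a(t'))\Big].
\]
Sizes with $sI(t')\le L-10\ell$ have $Q_s(a(t'))\ge cL^7/N$, and contribute less than $e^{-L}$. For the other sizes we use $\pi_j(a(t'))/\pi_j(a(t))\ge a_0e^{j[I(t)-I(t')]}$ and
\[
s[I(t)-I(t')]\ge(L-10\ell)\ln\frac{I(t)}{I(t')}=(L-10\ell)\int_t^{t'}\frac{dt''}{\tau}\ge\frac{z-4}{\tau^+(t)},
\]
where $\tau^+(t)$ is the maximum of $\tau$ on $[t,t']$. Together with the first bound in Eq.~(\ref{eq:borel}), this gives $Q_s(a(t'))\ge c\,e^{(z-4)/\tau^+}Q_{s-1}(a(t))$. Moreover $\pi_s=Q_{s-1}-Q_s$ implies $\sum_s\pi_se^{-xQ_{s-1}}\le\int_0^1e^{-xq}dq\le1/x$. The density is therefore at most
\begin{equation}
CL\exp\big[-(z-4)/\tau^+(t)\big]+e^{-L}.
\label{eq:density}
\end{equation}

Now take $z=\tau^*(b_N+x)$ with $x$ fixed. Put $\theta=1$ in case (i) and $\theta=1/2$ in case (ii). Then $Le^{-z/\tau^*}=O(\ell^\theta)$ and $1/\tau^+(t)-1/\tau^*\ge c|t-t^*|^{1/\theta}-C\ell/L$. The first term of Eq.~(\ref{eq:density}) is thus at most
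\[
C\ell^\theta\exp\big(-c\,\ell\,|t-t^*|^{1/\theta}\big).
\]
This is a fixed integrable density in the variable $\ell^\theta(t-t^*)$. We may therefore restrict that variable to a compact set, which excludes $0$ in case (i). There Eqs.~(\ref{eq:local})--(\ref{eq:lifeunif}) apply, and the birth time of a record of size $s$ may be replaced by $t_s$.

Let $A_s$ be the event $V_s-U_s>z/L$. By Eqs.~(\ref{eq:local}) and (\ref{eq:lifeunif}), the expected number of these events with $t_s\in dt$ is
\begin{equation}
[1+o(1)]\,\frac{\rho L}{\tau^*}\,e^{-z/\tau(t)}\,dt .
\label{eq:mean}
\end{equation}
In case (i), $z/\tau(t)=b_N+x+\ell|\tau'(0)|t/\tau^*+o(1)$. In case (ii), $z/\tau(t)=b_N+x+\ell|\tau''(t^*)|(t-t^*)^2/2\tau^*+o(1)$. With the stated $b_N$, Eq.~(\ref{eq:mean}) becomes $e^{-x}$ times the exponential or Gaussian density of Eqs.~(\ref{eq:i}) and (\ref{eq:ii}).

It remains to show that the events are asymptotically Poisson. We use the Chen--Stein theorem \cite{agg} in the following form. Suppose that each event of a family is independent of all the events outside a neighborhood of it. Then the total variation distance of their indicators from independent Poisson variables with the same means is at most $C(\beta_1+\beta_2)$. Here $\beta_1$ sums the products of the probabilities over all neighboring pairs, equal indices included, and $\beta_2$ sums the joint probabilities over distinct neighboring pairs.

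Let $D=\lceil\ell\rceil$, and define $A_s'\supset A_s$ by replacing $V_s$ with $\min_{s<j\le s+D}U_j$. This changes $\Lambda_s$ by a factor $1-O(e^{-cD})$, so $\Prob(A_s')=[1+o(1)]\Prob(A_s)$. The two families therefore coincide w.h.p. The event $A_s'$ is independent of all $A_r'$ with $|r-s|>D$. By Eq.~(\ref{eq:UV}),
\[
\Prob(U_{s+j}-U_s>jz/L)\le Ce^{-jz/\tau^*}\le C(\ell/L)^j,\qquad j=1,2 .
\]
For $r\ge s+2$, the event $A_s'$ implies $U_{s+1}-U_s>z/L$, which is independent of $A_r'$. For $r=s+1$, the two events together imply $U_{s+2}-U_s>2z/L$. Each of the $O(LD)$ neighboring pairs thus contributes $O(\ell^2/L^2)$, and $\beta_1+\beta_2=O(\ell^3/L)\to0$.

The same bounds hold when the lifetime is restricted to intervals which depend on $s$. The rescaled positions and lifetimes hence converge to a Poisson process, whose intensity is $e^{-x}dx$ times the law of the position. Its highest point gives the laws of $m^*$ and $n^*$ in Eqs.~(\ref{eq:main})--(\ref{eq:ii}).

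The limit of $k^*=N_{n^*}$ follows from Eq.~(\ref{eq:count}) by monotonicity, since $n^*/N\to t^*$ and w.h.p.\ $n^*/N\ge2L^{-1/2}$. As $K(t)\to\infty$ for $t\to t_c$, we also get $\delta k/L\to\infty$. Finally, the last record before collapse is w.h.p.\ born after $t_c-\eta$, for any $\eta>0$, and $\tau^+\le C\eta$ there. Equation (\ref{eq:density}) with $z=2C\eta\ell$ shows that w.h.p.\ $m_{last}\le2C\eta N\ell/L$. This completes the proof of Eq.~(\ref{eq:signif}).

\subsection*{Records of the critical regime}

Let $L\ll s\ll N^{2/3}$, and use Eq.~(\ref{eq:number}) with $d=\sqrt{u/s}\to0$. By Eq.~(\ref{eq:u}), $Nd^3\asymp u^{5/2}e^u$, so $\gamma u\to0$. Consider $v<v_c$ with $sI(v)\asymp u$, which means $v_c-v\asymp d$, and put $Q^\pm(w)=Q_s(a(w)\pm Cs/N)$.

For $w\le v$ the shift of the argument changes $I$ by a relative amount $O(s/Nd)=O(u\gamma^3)=o(1/u)$. Equation~(\ref{eq:borel}) and $dt=-\kappa\,dI$ then give, for both signs,
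\begin{equation}
\Lambda^\pm=N\int_0^vQ^\pm(w)\,dt(w)=[1+o(1)]\,\frac{\kappa_cN\,e^{-sI(v)}}{\sqrt{2\pi}\,s^{5/2}I(v)}=[1+o(1)]\,\frac{u}{sI(v)}\,e^{u-sI(v)} .
\label{eq:Lam}
\end{equation}
Since $Q^\pm$ increases with $w$, integration by parts and Eq.~(\ref{eq:number}) show that w.h.p.
\[
\Big|\sum_{w_n\le v}Q^\pm(w_n)-\Lambda^\pm\Big|\le C\gamma N\Big[d^2Q^\pm(v)+\int_0^v(v_c-w)Q^\pm(w)\,dw\Big]\le C\gamma u\,\Lambda^\pm .
\]
Here we used $\Lambda^\pm\asymp NQ^\pm(v)/s$ and $dt/dw\asymp v_c-w$. By Eq.~(\ref{eq:sandwich}), the right hand side of Eq.~(\ref{eq:Lam}) thus also gives the sum of $\Prob(\Delta_n>s\mid\text{past})$ over the bursts starting up to $v$. The same holds for $s/2$, with $u$ replaced by $u'=u+\frac32\ln2+o(1)$.

Fix $x$ and $x'$, and define $v'<v$ by $sI(v)=u+x$ and $\frac s2I(v')=u'+x'$. Mark a burst if it starts up to $v'$ and exceeds $s/2$, or if it starts in $(v',v]$ and exceeds $s$. Let $q_n$ be the conditional probability that burst $n$ is marked, given the history up to its start. Equation~(\ref{eq:Lam}) for the size $s$ tends to zero at $v'$, so in probability $\sum_nq_n\to\Lambda=e^{-x}+e^{-x'}$, and also $\max_nq_n\to0$.

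The product $\prod_n\mathbf 1(\text{burst $n$ unmarked})/(1-q_n)$ is a martingale of mean one. It is bounded if we stop it before $\sum q_n$ exceeds $\Lambda+1$ or some $q_n$ exceeds $1/2$. Hence the probability that no burst is marked tends to $e^{-\Lambda}$. This is the event $w_{T_s}>v$, $w_{T_{s/2}}>v'$. Consequently
\[
G_N=sI(w_{T_s})-u\qquad\text{and}\qquad G_N'=\tfrac s2I(w_{T_{s/2}})-u'
\]
converge jointly to independent Gumbel variables $G$ and $G'$.

For $v_c-v\asymp d$ we have $t_c-t(v)=\kappa_cI(v)[1+O(d)]$ and $f(v_c)-f(v)=\varepsilon_c\kappa_cI(v)[1+O(d)]$. Equation~(\ref{eq:number}) then gives
\[
n_c-T_s=\frac{\kappa_cN}s\,(u+G_N)[1+O(d+\gamma)],\qquad
n_c-T_{s/2}=\frac{2\kappa_cN}s\,(u'+G_N')[1+O(d+\gamma)],
\]
and the same for $(F_c-F_s)/\varepsilon_c$ and $(F_c-F_{s/2})/\varepsilon_c$. Since $\hat n_c-n_c=(n_c-T_{s/2})-2(n_c-T_s)$, and likewise for the load, this proves Eqs.~(\ref{eq:ttf}) and (\ref{eq:consistent}).

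If $s\gg L^3$, then $ud=u^{3/2}s^{-1/2}\to0$, so the error terms vanish even after multiplication by $u$. This gives Eq.~(\ref{eq:ttfG}) and
\[
u\,\frac{\hat n_c-n_c}{n_c-T_s}\Rightarrow3\ln2+2(G'-G),
\]
with the same limit for the load. The difference of two independent Gumbel variables is logistic, which proves Eq.~(\ref{eq:logistic}).

\begin{thebibliography}{99}
\bibitem{book} Hansen, A., Hemmer, P. C. \& Pradhan, S. \emph{The Fiber Bundle Model: Modeling Failure in Materials} (Wiley-VCH, 2015).
\bibitem{vasseur} Vasseur, J. \emph{et al.} Heterogeneity: the key to failure forecasting. \emph{Sci. Rep.} \textbf{5}, 13259 (2015).
\bibitem{fukuzono} Fukuzono, T. A new method for predicting the failure time of a slope. In \emph{Proc. 4th Int. Conf. and Field Workshop on Landslides}, 145--150 (Tokyo, 1985).
\bibitem{voight} Voight, B. A method for prediction of volcanic eruptions. \emph{Nature} \textbf{332}, 125 (1988).
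\bibitem{crossover} Pradhan, S., Hansen, A. \& Hemmer, P. C. Crossover behavior in burst avalanches: signature of imminent failure. \emph{Phys. Rev. Lett.} \textbf{95}, 125501 (2005).
\bibitem{danku} Danku, Z. \& Kun, F. Record breaking bursts in a fiber bundle model of creep rupture. \emph{Front. Phys.} \textbf{2}, 8 (2014).
\bibitem{pal} P\'al, G., Raischel, F., Lennartz-Sassinek, S., Kun, F. \& Main, I. G. Record-breaking events during the compressive failure of porous materials. \emph{Phys. Rev. E} \textbf{93}, 033006 (2016).
\bibitem{kpk} K\'ad\'ar, V., P\'al, G. \& Kun, F. Record statistics of bursts signals the onset of acceleration towards failure. \emph{Sci. Rep.} \textbf{10}, 2508 (2020); arXiv:2010.11624.
\bibitem{kadar22} K\'ad\'ar, V., Danku, Z., P\'al, G. \& Kun, F. Approach to failure through record breaking avalanches in a heterogeneous stress field. \emph{Physica A} \textbf{594}, 127015 (2022).
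\bibitem{roy} Roy, S. Record statistics of emitted energies -- prediction of an upcoming failure. arXiv:2305.12080 (2023).
\bibitem{senapati} Senapati, S., Roy, S., Banerjee, A. \& Rajesh, R. Record statistics based prediction of fracture in the random spring network model. arXiv:2312.01158 (2023).
\bibitem{ballerini} Ballerini, R. \& Resnick, S. Records from improving populations. \emph{J. Appl. Probab.} \textbf{22}, 487 (1985).
\bibitem{krug} Krug, J. Records in a changing world. \emph{J. Stat. Mech.} P07001 (2007).
\bibitem{ledoussal} Le Doussal, P. \& Wiese, K. J. Driven particle in a random landscape: disorder correlator, avalanche distribution, and extreme value statistics of records. \emph{Phys. Rev. E} \textbf{79}, 051105 (2009).
\bibitem{gms} Godr\`eche, C., Majumdar, S. N. \& Schehr, G. Record statistics of a strongly correlated time series: random walks and L\'evy flights. \emph{J. Phys. A} \textbf{50}, 333001 (2017).
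\bibitem{hh} Hemmer, P. C. \& Hansen, A. The distribution of simultaneous fiber failures in fiber bundles. \emph{J. Appl. Mech.} \textbf{59}, 909 (1992).
\bibitem{daniels} Daniels, H. E. The statistical theory of the strength of bundles of threads. I. \emph{Proc. R. Soc. Lond. A} \textbf{183}, 405 (1945).
\bibitem{halfway} Pradhan, S. \& Hemmer, P. C. Breaking-rate minimum predicts the collapse point of overloaded materials. \emph{Phys. Rev. E} \textbf{79}, 041148 (2009).
\bibitem{skyrme} Daniels, H. E. \& Skyrme, T. H. R. The maximum of a random walk whose mean path has a maximum. \emph{Adv. Appl. Probab.} \textbf{17}, 85 (1985).
\bibitem{borel} Borel, \'E. Sur l'emploi du th\'eor\`eme de Bernoulli pour faciliter le calcul d'une infinit\'e de coefficients. Application au probl\`eme de l'attente \`a un guichet. \emph{C. R. Acad. Sci. Paris} \textbf{214}, 452 (1942).
\bibitem{agg} Arratia, R., Goldstein, L. \& Gordon, L. Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.} \textbf{17}, 9 (1989).
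\end{thebibliography}

\end{document}
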